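\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CF}{\mathcal{F}}

\begin{document}

\title[Explicit bounds on modular polynomials: a short proof]{A short proof of explicit bounds on the coefficients of modular polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Breuer, Gij\'on G\'omez and Pazuki bounded the height of the modular polynomial $\Phi_N$ explicitly from above and from below. We give a short proof of their theorem, with better constants on both sides and without machine computation. The upper bound comes from Parseval's identity for two theta series, and the lower bound from a minimum principle.

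{\flushleft
\textbf{Keywords:} Modular polynomials, heights, theta series, horocycles.\\
\textbf{Mathematics Subject Classification:} 11F27, 11F32, 11G05, 11G50.}

\begin{center}
---------
\end{center}

\section{Introduction}

For $N\geq1$, the modular polynomial $\Phi_N\in\BZ[X,Y]$ is the relation between the $j$-invariants of the source and the target of a cyclic isogeny of degree $N$. It gives a plane model of $X_0(N)$ and is a basic tool for computing with isogenies. Its coefficients are very large, and several algorithms that compute them need a bound on their size in advance.

Write $h(P)$ for the \emph{height} of a non-zero complex polynomial $P$, that is, the logarithm of the largest modulus of a coefficient. Put
\[
\psi(N)=N\prod_{p\mid N}\Big(1+\frac1p\Big),\qquad
\lambda_N=\sum_{p^n\|N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p,
\]
and define the real number $b(N)$ by
\[
h(\Phi_N)=6\psi(N)\big[\log N-2\lambda_N+b(N)\big].
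\]

A theorem of Cohen \cite{Coh} amounts to saying that $b(N)$ is bounded. The normalisation by $\lambda_N$ originates in Autissier's computation of the Arakelov height of Hecke correspondences \cite{Aut}. Br\"oker and Sutherland \cite{BrSu} made Cohen's upper bound explicit in prime level. For arbitrary level, Pazuki \cite{Paz} found an explicit bound with a larger main term, and Breuer and Pazuki \cite{BP} then showed that $b(N)\leq\log\log N+4.436$ for $N\geq2$. The main theorem of Breuer, Gij\'on G\'omez and Pazuki \cite[Theorem 1.1]{BGP} states that
\begin{equation}\label{eq:BGP}
-0.0351\leq b(N)\leq 9.5387\qquad\text{for all }N\geq1.
\end{equation}
Zhang \cite{Zha} has recently refined their argument and lowered $9.5387$ to $7.6928$. Bounds for modular functions other than $j$ can be found there and in the work of Ehrlich and Kieffer \cite{EK}.

Like Cohen's, the upper bounds of \cite{BGP} and \cite{Zha} rest on a Farey dissection, which locates the Hecke images of a given point in the fundamental domain, followed by interpolation. The proof of \eqref{eq:BGP} also uses special values of $\Delta$, a numerical search for the extrema of an auxiliary function, and Sutherland's computation of $\Phi_N$ for all $N\leq400$. We prove the following statement, which contains \eqref{eq:BGP}, without any of these ingredients.

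\begin{thm}\label{thm:main}
For every integer $N\geq1$,
\[
6\psi(N)\big[\log N-2\lambda_N\big]\;\leq\;h(\Phi_N)\;\leq\;6\psi(N)\big[\log N-2\lambda_N+3.49\big].
\]
\end{thm}

The lower bound is attained at $N=1$. In prime level, the upper bound of \cite{BrSu} remains sharper than ours.

For the upper bound, the idea is to let $\tau$ run along a closed horocycle. Each Hecke image of $\tau$ then runs along a closed horocycle too, so there is no need to locate it. It suffices to bound the mean of $\log(1+|j|)$ on a horizontal line, a question in which $N$ does not appear. We answer it by writing $j$ in terms of theta series of weight $\frac12$, whose mean squares are given by Parseval's identity.

For the lower bound, we start from the same Mahler measure identity as \cite{BP,BGP}. In \cite{BGP} it is evaluated at $e^{i\pi/3}$ and its terms are estimated numerically. We evaluate it at a point where the auxiliary function is smallest, so that every term has the right sign.

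Besides textbook facts, recalled in Sections \ref{sec:prelim} and \ref{sec:strategy}, we use two elementary identities of Autissier, whose proofs we include. Section \ref{sec:upper} contains the upper bound and Section \ref{sec:lower} the lower bound.

\section{Preliminaries}\label{sec:prelim}

Let $\tau=x+iy$ lie in the upper half-plane $\BH$, and write $q^\nu=e^{2\pi i\nu\tau}$. We use
\[
\Delta=q\prod_{n\geq1}(1-q^n)^{24},\qquad
E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\qquad
j=\frac{E_4^3}{\Delta}=\frac1q+744+\cdots,
\]
where $\sigma_3(n)=\sum_{d\mid n}d^3$. The function $y^6|\Delta|$ is positive and $\SL_2(\BZ)$-invariant. The fibres of $j$ are the $\SL_2(\BZ)$-orbits, and each of them meets
\[
\CF=\big\{\tau\in\BH\;:\;|\tau|\geq1,\ |\Re\tau|\leq\tfrac12\big\}.
\]
We have $j(i)=1728$ and $j(\rho)=0$, where $\rho=e^{i\pi/3}$. The expansions of $E_4$ and $1/\Delta$ have non-negative coefficients, hence so does that of $j$. Therefore
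\begin{equation}\label{eq:1728}
|j(x+i)|\leq j(i)=1728\qquad\text{for all real }x.
\end{equation}

Let $f=1+c_1q+\cdots$ converge for $|q|<1$. By Jensen's formula, the mean of $\log|f|$ on the circle $|q|=e^{-2\pi y}$ is non-negative, and it is zero if $f$ has no zeros. Taking $f=\Delta/q$, and then $f=q(j-\alpha)$ with $\alpha\in\BC$, we obtain for all $y>0$
\begin{equation}\label{eq:jensen}
\int_0^1\log|\Delta(x+iy)|\,dx=-2\pi y,\qquad
\int_0^1\log|j(x+iy)-\alpha|\,dx\geq2\pi y.
\end{equation}

Finally, consider the theta series
\[
A=1+2\sum_{\substack{m\geq1\\ m\text{ even}}}q^{m^2/4},\qquad
B=2\sum_{\substack{m\geq1\\ m\text{ odd}}}q^{m^2/4}.
\]
They satisfy the classical identities (see \cite[Chapter 2]{Ebe})
\begin{equation}\label{eq:theta}
E_4=A^8+14A^4B^4+B^8,\qquad 16\Delta=A^4B^4(A^4-B^4)^4.
\end{equation}
These are Jacobi's formulas $2E_4=\theta_2^8+\theta_3^8+\theta_4^8$ and $2^8\Delta=(\theta_2\theta_3\theta_4)^8$, rewritten with the duplication formulas $\theta_2^2=2AB$, $\theta_3^2=A^2+B^2$ and $\theta_4^2=A^2-B^2$.

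\begin{lemma}\label{lem:pointwise}
On all of $\BH$ we have $\;|\Delta|\,(1+|j|)\leq\frac{257}{256}\big(|A|^2+|B|^2\big)^{12}$.
\end{lemma}

\begin{proof}
The left-hand side is $|\Delta|+|E_4|^3$. With $s=|A|^2$ and $t=|B|^2$, the identities \eqref{eq:theta} give
\begin{align*}
|E_4|&\leq s^4+14s^2t^2+t^4=(s+t)^4-4st(s-t)^2\leq(s+t)^4,\\
|\Delta|&\leq\tfrac1{16}(st)^2(s^2+t^2)^4\leq\tfrac1{256}(s+t)^{12},
\end{align*}
since $4st$ and $s^2+t^2$ are both at most $(s+t)^2$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

\subsection{Strategy of proof}\label{sec:strategy}

Let $C_N$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=N$, $0\leq b<d$ and $\gcd(a,b,d)=1$. For such a matrix, put
\[
\tau_\gamma=\frac{a\tau+b}{d},\qquad y_\gamma=\frac ad,\qquad\text{so that}\quad\Im\tau_\gamma=y_\gamma\Im\tau.
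\]
Recall from \cite[Chapter 5]{Lang} that $\#C_N=\psi(N)$, that $\Phi_N$ has degree $\psi(N)$ in each variable, and that
\begin{equation}\label{eq:factor}
\Phi_N(X,j(\tau))=\prod_{\gamma\in C_N}\big(X-j(\tau_\gamma)\big).
\end{equation}

View $\Phi_N$ as a polynomial in $X$, and let $P\in\BZ[Y]$ be any of its non-zero coefficients. Expanding \eqref{eq:factor} shows that
\[
\log|P(j(\tau))|\leq\sum_{\gamma\in C_N}\log\big(1+|j(\tau_\gamma)|\big).
\]
We take $\tau=x+i$ and average over $0\leq x\leq N$. The point $\tau_\gamma$ then moves at constant speed along a horizontal segment of height $y_\gamma$. The length $Na/d=a^2$ of this segment is an integer, and $j$ has period $1$. Hence
\begin{equation}\label{eq:average}
\int_0^1\log|P(j(x+i))|\,dx\leq\sum_{\gamma\in C_N}J(y_\gamma),
\qquad\text{where}\quad
J(y)=\int_0^1\log\big(1+|j(x+iy)|\big)\,dx.
\end{equation}
We will bound $J$, sum over $C_N$, and compare the left-hand side of \eqref{eq:average} with $h(P)$.

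\subsection{The mean on a horocycle}

Up to a bounded term, $J$ is Nevanlinna's proximity function of $j$ in the $q$-disc. The logarithmic growth of such means for modular functions is classical in value distribution theory, see \cite{Nev}. We get an explicit bound from concavity and Parseval's identity, as in the usual proof of Landau's inequality for the Mahler measure. It is essential to apply them in weight $\frac12$: applied to $E_4$ and $\Delta$, they would give a coefficient larger than $6$ in front of $\log(1/y)$.

\begin{lemma}\label{lem:horocycle}
For every $y>0$,
\[
J(y)\leq 6\log\frac1y+2\pi y+12\log\big(2+\sqrt y\big)+\log\frac{257}{256}.
\]
\end{lemma}

\begin{proof}
All integrands are evaluated at $x+iy$. Both $A$ and $q^{-1/4}B$ are power series in $q$, so Parseval's identity gives
\[
\int_0^1\big(|A|^2+|B|^2\big)\,dx=1+4\sum_{m\geq1}e^{-\pi m^2y}
\leq1+4\int_0^\infty e^{-\pi v^2y}\,dv=\frac{2+\sqrt y}{\sqrt y}.
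\]
By Lemma \ref{lem:pointwise}, the first part of \eqref{eq:jensen} and the concavity of the logarithm,
\[
J(y)-2\pi y-\log\frac{257}{256}\leq12\int_0^1\log\big(|A|^2+|B|^2\big)\,dx\leq12\log\frac{2+\sqrt y}{\sqrt y}.\qedhere
\]
\end{proof}

\subsection{The sum over $C_N$}

We only need the arithmetic and geometric means of the $y_\gamma$. Part (b) below is due to Autissier \cite[Lemme 2.3]{Aut}.

\begin{lemma}\label{lem:means}
For every $N\geq1$,
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{\gamma\in C_N}y_\gamma=\psi(N)$,
\item[(b)] $\displaystyle\sum_{\gamma\in C_N}\log\frac1{y_\gamma}=\psi(N)\big[\log N-2\lambda_N\big]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of matrices in $C_N$ with diagonal $(a,d)$ is $w_N(a)=d\varphi(r)/r$, where $r=\gcd(a,d)$ and $\varphi$ is Euler's function. Thus $\frac ad\,w_N(a)=w_N(d)$, and summing over $a\mid N$ gives (a).

Since $\log(d/a)=\log N-2\log a$, part (b) says that the mean of $\log a$ over $C_N$ is $\lambda_N$. For coprime $N,N'$ we have $w_{NN'}(aa')=w_N(a)w_{N'}(a')$. So this mean is an additive function of $N$, as is $\lambda_N$, and we may assume that $N=p^n$. Then $w_N(p^m)=\varphi(p^{n-m})$ for $1\leq m\leq n$, and
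\[
\sum_{m=1}^n m\,\varphi(p^{n-m})=\sum_{k=1}^n\sum_{m=k}^n\varphi(p^{n-m})=\sum_{k=1}^np^{n-k}=\frac{p^n-1}{p-1}.
\]
Multiplying by $\log p$ and dividing by $\psi(p^n)=p^{n-1}(p+1)$ gives $\lambda_{p^n}$.
\end{proof}

The function $\log(2+\sqrt y)$ is concave and the $y_\gamma$ have mean $1$, so the mean of $\log(2+\sqrt{y_\gamma})$ is at most $\log3$. Lemmas \ref{lem:horocycle} and \ref{lem:means} therefore yield
\begin{equation}\label{eq:sumJ}
\sum_{\gamma\in C_N}J(y_\gamma)\leq\psi(N)\Big[6(\log N-2\lambda_N)+2\pi+12\log3+\log\frac{257}{256}\Big].
\end{equation}

\subsection{Final steps of the proof}

The next lemma takes the place of interpolation. It is Mahler's root-by-root comparison of height and measure, with the unit circle replaced by the curve $x\mapsto j(x+i)$.

\begin{lemma}\label{lem:height}
Every non-zero $P\in\BC[Y]$ satisfies
\[
h(P)\leq\int_0^1\log|P(j(x+i))|\,dx+(\deg P)\log4.24.
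\]
\end{lemma}

\begin{proof}
For $\alpha\in\BC$, put $M(\alpha)=\exp\int_0^1\log|j(x+i)-\alpha|\,dx$. We have $M(\alpha)\geq|\alpha|-1728$ by \eqref{eq:1728}, and $M(\alpha)\geq e^{2\pi}>535$ by \eqref{eq:jensen}. Hence
\[
1+|\alpha|\leq1729+M(\alpha)\leq\Big(\frac{1729}{535}+1\Big)M(\alpha)\leq4.24\,M(\alpha).
\]
If $P=c\prod_{k=1}^n(Y-\alpha_k)$, then each coefficient of $P$ has modulus at most
\[
|c|\prod_{k=1}^n\big(1+|\alpha_k|\big)\leq4.24^n\,|c|\prod_{k=1}^nM(\alpha_k)=4.24^n\exp\int_0^1\log|P(j(x+i))|\,dx.\qedhere
\]
\end{proof}

Now choose the coefficient $P$ in Section \ref{sec:strategy} so that $h(P)=h(\Phi_N)$. Its degree is at most $\psi(N)$, so Lemma \ref{lem:height}, \eqref{eq:average} and \eqref{eq:sumJ} give
\[
\frac{h(\Phi_N)}{\psi(N)}-6(\log N-2\lambda_N)\leq2\pi+12\log3+\log\Big(\frac{257}{256}\cdot4.24\Big)<6.29+13.19+1.45.
\]
The last sum is $20.93<6\cdot3.49$, and the upper bound follows.\qed

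\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

We begin with Autissier's product formula \cite[Lemme 2.2]{Aut}, taken in absolute value.

\begin{lemma}\label{lem:delta}
For all $\tau\in\BH$ we have $\;\sum_{\gamma\in C_N}\log|\Delta(\tau_\gamma)|=\psi(N)\log|\Delta(\tau)|$.
\end{lemma}

\begin{proof}
The difference $D(\tau)$ of the two sides is harmonic on $\BH$. Put $g=\log(y^6|\Delta|)$, which is a function of $j$. Up to an additive constant, $D(\tau)$ equals $\sum_\gamma g(\tau_\gamma)-\psi(N)g(\tau)$, and by \eqref{eq:factor} this depends only on $j(\tau)$. So $D$ is $\SL_2(\BZ)$-invariant.

As $y\to\infty$ we have $\log|\Delta|=-2\pi y+o(1)$ uniformly in $x$, so $D\to0$ by Lemma \ref{lem:means}(a). Hence $|D|$ attains a maximum on $\CF$, and thus on $\BH$. By the maximum principle $D$ is constant, and the constant is $0$.
\end{proof}

Consider the continuous $\SL_2(\BZ)$-invariant function
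\[
u(\tau)=\log\big(y^6|\Delta(\tau)|\big)+\log\max\{1,|j(\tau)|\}=6\log y+\log\max\big\{|\Delta(\tau)|,|E_4(\tau)|^3\big\}.
\]
The following lemma combines the identity of \cite[Section 3]{BP} with the standard bound on the Mahler measure used in \cite[Lemma 4.1]{BGP}. We give the proof in full.

\begin{lemma}\label{lem:lower}
For all $N\geq1$ and $\tau\in\BH$,
\[
h(\Phi_N)\geq6\psi(N)\big[\log N-2\lambda_N\big]+\sum_{\gamma\in C_N}\big[u(\tau_\gamma)-u(\tau)\big]-2\log(\psi(N)+1).
\]
\end{lemma}

\begin{proof}
The polynomial $\Phi_N$ has at most $(\psi(N)+1)^2$ monomials. By \eqref{eq:factor} and Jensen's formula,
\begin{align*}
S_N(\tau):=\sum_{\gamma\in C_N}\log\max\{1,|j(\tau_\gamma)|\}&=\int_0^1\log\big|\Phi_N(e^{2\pi it},j(\tau))\big|\,dt\\
&\leq h(\Phi_N)+2\log(\psi(N)+1)+\psi(N)\log\max\{1,|j(\tau)|\}.
\end{align*}
On the other hand, Lemmas \ref{lem:delta} and \ref{lem:means}(b) give
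\[
\sum_{\gamma\in C_N}\big[u(\tau_\gamma)-u(\tau)\big]=S_N(\tau)-\psi(N)\log\max\{1,|j(\tau)|\}-6\psi(N)\big[\log N-2\lambda_N\big].
\]
Substituting the first estimate into this identity proves the lemma.
\end{proof}

For $N=1$ we have $\Phi_1=X-Y$, and the lower bound is an equality. Assume now that $N\geq2$. Then $\psi(N)\leq\sum_{d\mid N}d\leq N(N+1)/2<N^2$, so
\begin{equation}\label{eq:psi}
2\log(\psi(N)+1)\leq4\log N.
\end{equation}

Since $u$ is invariant and tends to $+\infty$ with $y$, it attains its minimum over $\BH$ at some $\tau_0\in\CF$. At $\tau=\tau_0$, every term of the sum in Lemma \ref{lem:lower} is non-negative. We keep only the term with $\tau_\gamma=N\tau_0$. As $u(\tau_0)\leq u(\rho)$, $\Im\tau_0\geq\Im\rho$ and $j(\rho)=0$, it satisfies
\begin{equation}\label{eq:oneterm}
u(N\tau_0)-u(\tau_0)\geq u(N\tau_0)-u(\rho)\geq6\log N+\log\frac{|E_4(N\tau_0)|^3}{|\Delta(\rho)|}.
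\end{equation}
Crude estimates show that the last logarithm is positive. Put $\varepsilon=e^{-\pi\sqrt3}<\frac1{100}$, so that $|q|=\varepsilon$ at $\rho$ and $|q|\leq\varepsilon^2$ at $N\tau_0$. The product for $\Delta$ and the bound $\sigma_3(n)\leq n^4\leq16^{n-1}$ give
\[
|\Delta(\rho)|\leq\varepsilon\exp\Big(\frac{24\varepsilon}{1-\varepsilon}\Big)<\frac18,
\qquad
|E_4(N\tau_0)|\geq1-\frac{240\varepsilon^2}{1-16\varepsilon^2}>\frac12.
\]
Inserting \eqref{eq:psi} and \eqref{eq:oneterm} into Lemma \ref{lem:lower}, we conclude that
\[
h(\Phi_N)\geq6\psi(N)\big[\log N-2\lambda_N\big]+2\log N.
\]
This implies the lower bound and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
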